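\documentclass[aps,pre,twocolumn,amssymb,amsmath,floatfix]{revtex4}

\begin{document}
\title{Blume-Capel model analysis with an exact replica doubling method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an algorithm that generates exactly distributed, independent configurations of the two-dimensional Blume-Capel model in polynomial expected time. The time bound is the same for every temperature and crystal field, including the tricritical point and the first-order line. Two replicas on a torus are merged into one configuration on a torus of twice the area, and we prove that the merge is accepted with probability greater than $1/23$. On lattices reached by doubling, one polynomial-time run gives the joint density of states with an error bound valid for all temperatures and crystal fields at once. The partition function can be approximated in polynomial time for every lattice size. We also prove that the logarithm of the partition function exceeds its bulk value by at most $\ln 23$, and derive finite-size bounds for the specific heat and the first-order transition temperature.
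\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Blume-Capel (BC) model~\cite{Blume,Capel} adds to the Ising ferromagnet a nonmagnetic state whose density is controlled by a crystal field $\Delta$. On the square lattice the phase boundary has a continuous part and a first-order part~\cite{GKP}. Numerical work places the tricritical point between them at $\Delta/J{\approx}1.966$, $T/J{\approx}0.609$~\cite{Kwak,Jung,Jeon}.

Mozolenko and Shchur~\cite{MS} estimated the density of states (DoS) of this model by microcanonical population annealing (MCPA), adding a rising energy floor to the falling ceiling of Rose and Machta~\cite{RM}. From the DoS they obtained the specific heat, the Binder cumulant and the critical line. The method has three limitations. First, it has no proven error bound, and its accuracy is judged by comparison with solvable models and other simulations. Second, the replicas are equilibrated by a Markov chain and correlated by resampling~\cite{MPS}, and it is not known how the effort must grow with the lattice size $L$. Third, each value of $D{=}\Delta/J$ needs its own run, whose length grows with the number of decimal digits in $D$. This prevented a comparison with published data on the first-order line~\cite{MS}.

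Slow equilibration also affects other methods. Canonical simulations on the first-order line must cross an interfacial barrier, and cluster updates lose their advantage at the tricritical point~\cite{Jeon}. The published polynomial-time guarantees that we know of cover only parts of the phase diagram. For $\Delta/T\le\ln2$ the model maps to an Ising ferromagnet~\cite{GKP}, so Ising algorithms apply~\cite{JS,FGZ}. Expansion methods apply at sufficiently high or sufficiently low temperature~\cite{HPR}. None of these reaches the tricritical point, where $\Delta/T{\approx}3.23$.

Here we keep the couplings fixed and grow the lattice. Two independent replicas are glued into one configuration of twice the area by a cluster move, which is exact whenever it is accepted. The main step is a lower bound on the acceptance probability that depends on neither the couplings nor the size (Theorem~1). With $N{=}L^2$ and periodic boundary conditions, it has the following consequences for all $T$ and $\Delta$.

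(i) For $L{=}2^k\ell$ with $\ell$ fixed, an exact sample costs $O(N^{5.53})$ operations on average (Theorem~2).

(ii) For every $L$, the partition function can be estimated to relative error $\varepsilon$ in time polynomial in $L$ and $1/\varepsilon$ (Theorems~3 and~4).

(iii) For the sizes in (i), one polynomial-time run gives a DoS with a guaranteed error in all canonical energy distributions, for all real $D$ simultaneously (Theorem~5).

(iv) For every $L$, the finite-size correction to $\ln Z$ lies between $0$ and $\ln23$ (Theorem~6).

The work is analytical, and no simulations are reported.

\section{Model}
\label{sec:model}

The spins take the values $\sigma_v\in\{-1,0,1\}$, and
\begin{equation}
H=-JB+\Delta Q,\quad B=\sum_{\langle u,v\rangle}\sigma_u\sigma_v,\quad Q=\sum_v\sigma_v^2 .
\label{eq:H}
\end{equation}
We write $K{=}J/T\ge0$ and $\mu{=}\Delta/T\in\mathbb R$, so that $Z=\sum_\sigma e^{KB-\mu Q}$.

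A torus is the quotient of the square lattice by a lattice of periods. It has $N$ sites and $2N$ edges; loops and multiple edges on very small tori are kept. The bulk limit $\phi=\lim N^{-1}\ln Z$ is the same for tori of any fixed shape, since boundary terms are $o(N)$.

We need tilted tori as well as straight ones. Identify the sites of the plane with the Gaussian integers $\mathbb Z[i]$. For nonzero $w\in\mathbb Z[i]$, the {\em square torus} $G_w$ has periods $w$ and $iw$. It has $|w|^2$ sites and is invariant under rotation by $90^\circ$. The usual $L{\times}L$ torus is $G_L$.

The torus $G_{(1+i)w}$ covers $G_w$ twice. A closed walk on $G_w$, unrolled in the plane, has displacement $(a+ib)w$ with integer winding numbers $(a,b)$. It remains closed on the cover exactly when $a+b$ is even. Since $(1+i)^2=2i$, two successive doublings take $G_L$ to $G_{2L}$.

In running times, an arithmetic operation, an elementary function and the toss of a biased coin each count as one step. All implied constants and all polynomials are independent of $K$ and $\mu$.

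\section{Replica doubling}
\label{sec:doubling}

Let $\tilde G$ be a double cover of a finite graph $G$. Label the two copies of each site as sheets 1 and 2. Put $c_e{=}-1$ if the copies of the edge $e$ join different sheets, and $c_e{=}1$ otherwise. A closed walk on $G$ is {\em odd} if the product of $c_e$ along it is $-1$, that is, if it does not close on $\tilde G$. A set of edges is {\em balanced} if it contains no odd closed walk.

\subsection{Bond representation with twisted couplings}

We recall the Edwards-Sokal representation~\cite{ES} in the form used below. Take Ising signs $s_v{=}\pm1$ on a subset of the sites, and couplings $J_e\ge0$ on the edges $e{=}\langle u,v\rangle$ between them. Expanding the identity
$$e^{c_eJ_es_us_v}=e^{-J_e}\left[1+(e^{2J_e}-1)\,{\bf 1}(s_us_v=c_e)\right]$$
over all edges gives a joint distribution of the signs and a set $\eta$ of open bonds. The constraints $s_us_v=c_e$ for $e\in\eta$ have $2^{k(\eta)}$ solutions if $\eta$ is balanced and none otherwise, where $k(\eta)$ is the number of clusters. Therefore
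\begin{equation}
\sum_s e^{\sum_e c_eJ_es_us_v}=\sum_{\eta\ {\rm balanced}}W(\eta),
\label{eq:FK}
\end{equation}
where
$$W(\eta)=2^{k(\eta)}\prod_e e^{-J_e}\prod_{e\in\eta}(e^{2J_e}-1).$$
Given $\eta$, the signs are uniform among the solutions. Given the signs, each edge with $s_us_v=c_e$ is open independently with probability $1-e^{-2J_e}$.

The weight $W$ does not depend on $c$. The untwisted system, with all $c_e{=}1$, has the same weights summed over all $\eta$. Thus twisting amounts to conditioning the bonds to be balanced, and it cannot increase the partition function.

\subsection{Merging procedure}

The input is a pair of configurations $\sigma,\sigma'$ on $G$.

1. Form $t=\sigma+\sigma'$ and $q=\sigma-\sigma'$.

2. Open each edge with $q_uq_v>0$ independently with probability $1-e^{-Kq_uq_v}$. Call the open set $\eta$.

3. If $\eta$ is not balanced, reject.

4. Otherwise choose signs $s_v$ on the sites with $q_v\ne0$, uniformly among those satisfying $s_us_v=c_e$ on $\eta$. Put $\tilde q_v=s_v|q_v|$ on these sites and $\tilde q_v=0$ elsewhere.

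5. Output $(t+\tilde q)/2$ on sheet 1 and $(t-\tilde q)/2$ on sheet 2.

At each site the two spins are either kept or exchanged. Steps 3 and 4 need one traversal of the clusters and one random sign per cluster, so the cost is $O(N)$.

{\it Lemma 1 --} Let $\sigma,\sigma'$ be independent equilibrium configurations on $G$. The merge is accepted with probability
\begin{equation}
p=Z(\tilde G)/Z(G)^2 .
\label{eq:p}
\end{equation}
Conditioned on acceptance, the output has exactly the equilibrium distribution on $\tilde G$.

{\it Proof --} The possible values of $(t_v,q_v)$ are $(0,0)$, $(\pm2,0)$, $(0,\pm2)$ and $(\pm1,\pm1)$. This set is invariant under changing the sign of either coordinate. So is $\sigma_v^2+\sigma_v'^2=(t_v^2+q_v^2)/2$. On an edge,
\begin{align*}
\sigma_u\sigma_v+\sigma'_u\sigma'_v&=(t_ut_v+q_uq_v)/2,\\
\sigma_u\sigma'_v+\sigma'_u\sigma_v&=(t_ut_v-q_uq_v)/2.
\end{align*}
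For two assignments $b,c$ of signs to the edges, define
\begin{multline}
Z[b,c]=\sum_{t,q}\exp\Big\{\frac K2\sum_e(b_et_ut_v+c_eq_uq_v)\\
-\frac\mu2\sum_v(t_v^2+q_v^2)\Big\}.
\label{eq:Zbc}
\end{multline}
The terms of $Z[1,1]$ are the Boltzmann weights of two replicas on $G$. The terms of $Z[1,c]$ are the Boltzmann weights on $\tilde G$.

Fix $t$ and $|q|$. In both sums the signs of $q$ form an Ising system with $J_e=K|q_uq_v|/2$, untwisted in the first and twisted in the second. Step 2 draws the bonds of the untwisted system. By Eq.~(\ref{eq:FK}), a triple $(t,|q|,\eta)$ has the same weight on $\tilde G$ as for two replicas if $\eta$ is balanced, and weight zero on $\tilde G$ otherwise.

Summing over triples gives Eq.~(\ref{eq:p}). It also follows that an accepted triple has the distribution belonging to $\tilde G$. Step 4 then draws the signs from their conditional distribution on $\tilde G$. \hfill$\square$

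\subsection{Acceptance probability}

To bound $p$ we use the bonds of a single replica. Given an equilibrium configuration $\sigma$, open each edge with $\sigma_u\sigma_v{=}1$ with probability $1-e^{-2K}$, and call the open set $\omega$. This is the diluted random-cluster model of Graham and Grimmett~\cite{GG}. Given $|\sigma|$ and $\omega$, the clusters have independent uniform signs. The next property is known~\cite{GG,GKP}, and we include its short proof.

{\it Lemma 2 --} Two increasing events for $\omega$ are positively correlated, and so are two decreasing events.

{\it Proof --} Let $S$ be the set of nonzero spins and $E_S$ the set of edges inside it. The probability of $S$ is proportional to $(2e^{-\mu})^{|S|}I(E_S)$, where $I(F)$ is the average of $\exp(K\sum_{e\in F}s_us_v)$ over independent uniform signs.

By the two Griffiths inequalities~\cite{Ginibre}, the first and the mixed second derivatives of $\ln I$ with respect to individual couplings are nonnegative. Hence $\ln I(F)$ is increasing and supermodular in $F$. Since $E_{S\cap S'}=E_S\cap E_{S'}$ and $E_{S\cup S'}\supseteq E_S\cup E_{S'}$, the law of $S$ satisfies the Fortuin-Kasteleyn-Ginibre lattice condition. Increasing functions of $S$ are therefore positively correlated~\cite{FKG}.

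Given $S$, the set $\omega$ has the Ising random-cluster law on $E_S$. This law has positive correlations and increases stochastically with $S$~\cite{Grimmett}. For increasing events $A,A'$ we get
$$P(A\cap A')\ge\langle P(A|S)P(A'|S)\rangle\ge P(A)P(A').$$
The decreasing case follows by taking complements. \hfill$\square$

{\it Theorem 1 --} For every square torus $G_w$, every $K\ge0$ and every real $\mu$,
\begin{equation}
\frac1{23}<\frac1{(1+2^{1/4})^4}\le\frac{Z(G_{(1+i)w})}{Z(G_w)^2}\le1 .
\label{eq:main}
\end{equation}

{\it Proof --} By Lemma 1 the ratio is the probability $p$, which gives the upper bound.

The odd closed walks are those whose winding numbers are $(1,0)$ or $(0,1)$ modulo 2. Let $A_1$ and $A_2$ be the increasing events that $\omega$ contains a closed walk of the first and of the second kind, respectively. Rotation by $90^\circ$ exchanges them, so they have a common probability $r$. We prove one bound that is useful for small $r$ and one that is useful for large $r$.

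{\em First bound.} Let $Z^c$ be the partition function of one replica with couplings $c_eK$. The set $\omega$ is balanced exactly when neither $A_1$ nor $A_2$ occurs. Equation~(\ref{eq:FK}) at fixed $|\sigma|$ and Lemma 2 give
$$Z^c/Z(G_w)=P(\omega\ {\rm balanced})\ge(1-r)^2 .$$
Twisting both replicas is the same as twisting both $t$ and $q$, so $(Z^c)^2=Z[c,c]$. Now fix $q$ and $|t|$ in Eq.~(\ref{eq:Zbc}), and apply Eq.~(\ref{eq:FK}) to the signs of $t$. Removing their twist cannot decrease the sum, so $Z[c,c]\le Z[1,c]$. Hence
\begin{equation}
p\ge(1-r)^4 .
\label{eq:b1}
\end{equation}

{\em Second bound.} Closed walks with winding numbers $(a,b)$ and $(a',b')$ have intersection number $ab'-a'b$. For one walk of each kind this number is odd, so the walks meet. They then share a site, because the graph is drawn on the torus without crossings.

On the event $A_1\cap A_2$, all odd closed walks of $\omega$ therefore lie in one cluster, which we call the spanning cluster. It contains walks of both kinds, so it meets every odd closed walk of $G_w$. By Lemma 2 it exists with probability at least $r^2$, and its sign is uniform.

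Draw such bonds independently for $\sigma$ and $\sigma'$. With probability at least $r^4/2$, both replicas have a spanning cluster and the two signs agree. Suppose that the common sign is $+$; the other case is symmetric. Every odd closed walk then visits a site with $\sigma_v{=}1$, where $q_v\ge0$. It also visits a site with $\sigma'_v{=}1$, where $q_v\le0$. But along a walk in $\eta$ the variable $q$ is nonzero and has constant sign. So $\eta$ is balanced, and
\begin{equation}
p\ge r^4/2 .
\label{eq:b2}
\end{equation}

The two bounds read $p^{1/4}\ge1-r$ and $(2p)^{1/4}\ge r$. Adding them gives $p\ge(1+2^{1/4})^{-4}$, and $(1+2^{1/4})^4<22.97$. \hfill$\square$

The proof uses no information about the position or the order of the transition, which is why the bound is uniform.

\subsection{Replica doubling algorithm}

Let $L=2^k\ell$ and $n=2k$. Level $j=0,\dots,n$ is the square torus with $w=(1+i)^j\ell$. It has $N_j=2^j\ell^2$ sites and partition function $Z_j$, and we put $p_j=Z_{j+1}/Z_j^2$. Level $n$ is the $L{\times}L$ torus.

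{\it Initialization --} A replica at level 0 is drawn exactly, row by row, using powers of the $3^\ell{\times}3^\ell$ transfer matrix. This costs $e^{O(\ell)}$.

{\it Step from level $j$ to level $j{+}1$ --}

1. Generate two new independent replicas at level $j$.

2. Apply the merging procedure.

3. If it accepts, return its output. Otherwise discard both replicas and go to step 1.

{\it Theorem 2 --} For all $K\ge0$ and $\mu$, the algorithm returns an exact equilibrium configuration of the $L{\times}L$ torus. Its expected cost is at most $e^{O(\ell)}N^\gamma$, where $\gamma=\log_246<5.53$.

{\it Proof --} Exactness follows from Lemma 1 by induction on $j$. The attempts at a given level are independent and identically distributed, and their mean number is $1/p_j$. By Wald's identity and Theorem 1, the expected costs $\tau_j$ obey
\begin{equation}
\tau_{j+1}=\frac{2\tau_j+O(N_j)}{p_j}\le46\,\tau_j+O(2^j\ell^2).
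\label{eq:cost}
\end{equation}
Hence $\tau_j\le e^{O(\ell)}46^j$, and $2^n\le N$. \hfill$\square$

The cost is polynomial whenever $\ell=O(\ln L)$. The sizes 32, 48, 64 and 96 quoted in Ref.~\cite{MS} have $\ell\le3$. Separate runs are independent, so a population can be generated in parallel with no equilibration and no resampling.

\section{Algorithm realization}
\label{sec:realization}

We now turn the sampler into estimators. Throughout, $\varepsilon\in(0,1]$ is the accuracy and $\delta\in(0,1/2)$ is the allowed probability of failure.

\subsection{Estimation of the partition function}

The acceptance rates determine the partition function, including its normalization:
\begin{equation}
\ln Z_n=2^n\ln Z_0+\sum_{j=0}^{n-1}2^{n-1-j}\ln p_j .
\label{eq:lnZ}
\end{equation}

{\it Theorem 3 --} For $L=2^k\ell$ one can compute $\hat Z$ such that $|\ln(\hat Z/Z)|\le\varepsilon$ with probability at least $1-\delta$. The expected cost is at most $e^{O(\ell)}N^\gamma\varepsilon^{-2}\ln(1/\delta)$.

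{\it Proof --} Compute $Z_0$ by the transfer matrix. At level $j=n-m$, make $R_j=\lceil368\cdot32^m/\varepsilon^2\rceil$ independent attempts, and let $\hat p_j$ be the accepted fraction. By Chebyshev's inequality and Theorem 1,
$$P\left(|\hat p_j/p_j-1|>\tfrac12\varepsilon4^{-m}\right)\le\frac{92\cdot16^m}{R_j\varepsilon^2}\le\frac{2^{-m}}4 .$$
So with probability at least $3/4$ we have $|\ln(\hat p_j/p_j)|\le\varepsilon4^{-m}$ at all levels. The error in Eq.~(\ref{eq:lnZ}) is then at most $\varepsilon\sum_{m\ge1}2^{m-1}4^{-m}<\varepsilon$.

The cost is $e^{O(\ell)}\varepsilon^{-2}\sum_m32^m46^{n-m}$, and this sum is $O(46^n)$. The median of $O(\ln(1/\delta))$ repetitions has the stated confidence. \hfill$\square$

\subsection{Arbitrary lattice size}

Other sizes are reached by extrapolation from nearby rectangular tori.

{\it Theorem 4 --} For every $L$, the accuracy and confidence of Theorem 3 can be reached in expected time polynomial in $L$, $1/\varepsilon$ and $\ln(1/\delta)$.

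{\it Proof --} For any torus put $y=Ze^{-N\phi}$. Divide Eq.~(\ref{eq:lnZ}) by $2^n$ and let $n\to\infty$. This gives
\begin{equation}
\ln y=-\sum_{j\ge0}2^{-j-1}\ln p_j
\label{eq:y}
\end{equation}
for the starting torus. By Theorem 1, $1\le y\le23$ for the $m{\times}m$ torus, whatever $m$ is.

Now consider an $m{\times}m'$ torus with $m\le m'\le2m$. Doubling the shorter side keeps the aspect ratio in $[1,2]$, and two such steps double both sides. Lemma 1 and Eq.~(\ref{eq:y}) also hold for this sequence of covers, so $y(m,m')\ge1$.

The symmetric transfer matrix $V_m$ of a ring of $m$ sites is positive semidefinite, because the kernel $e^{K\sigma\sigma'}=\sum_jK^j\sigma^j\sigma'^j/j!$ is. Hence
$${\rm Tr}\,V_m^{m'}\le({\rm Tr}\,V_m^m)^{m'/m},$$
and $y(m,m')\le23^2$. Each doubling is therefore accepted with probability $y(2m,m')/y(m,m')^2\ge23^{-4}$. The proofs of Theorems 2 and 3 now apply with larger constants. They cover the $2^ka{\times}2^kb$ torus with $a\le b\le2a$, at a cost $e^{O(b)}$ times a polynomial.

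Let $d=O(\ln(2/\varepsilon))$ be a positive integer, fixed below. If $L<20d$, the transfer matrix gives $Z$ exactly at cost $e^{O(d)}$. Otherwise choose a power of two $h$ with $L/(20d)<h\le L/(10d)$. Let $x_1<\dots<x_d$ be the first $d$ multiples of $h$ above $L$. Then $x_j\le1.1L$ and $x_j/h\le22d$, so every $Z(x_i,x_j)$ can be estimated in polynomial time.

An estimate of $Z(x_1,x_1)$ gives $\hat\phi$ with $|\hat\phi-\phi|\le(1+\ln23)/L^2$. Put $Y(m,x)=Z(m,x)e^{-mx\hat\phi}$. For an integer $m\in[L,1.1L]$ we have $Y(m,x)=\sum_\lambda\lambda^x$, where the sum runs over the positive eigenvalues of $e^{-m\hat\phi}V_m$. This is an entire function of $x$. It is convex on the real axis and satisfies $|Y(m,x)|\le Y(m,{\rm Re}\,x)$.

The bounds on $y$ at $x=\lceil m/2\rceil$ and $x=2m$ thus give an absolute constant $A$ such that $|Y(m,x)|\le A$ on the disc $|x-L|\le0.4L$. We may also assume $Y(L,L)\ge1/A$.

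Let $l_j$ be the Lagrange weights for evaluating at $L$ the polynomial with nodes $x_j$. The nodes are equally spaced and $x_j-L\le jh$, so $|l_j|\le\binom dj$. Hermite's remainder formula on the circle $|z-L|=0.4L$ reads
\begin{multline*}
Y(m,L)-\sum_jl_jY(m,x_j)\\
=\frac1{2\pi i}\oint\frac{Y(m,z)}{z-L}\prod_j\frac{L-x_j}{z-x_j}\,dz .
\end{multline*}
Each factor in the product has modulus at most $1/3$. Applying the formula in both variables, we obtain
$$\Big|Y(L,L)-\sum_{i,j}l_il_jY(x_i,x_j)\Big|\le A(1+2^d)3^{-d}.$$
Choose $d$ so that the right side is at most $\varepsilon/(4A)$. Estimate each $Z(x_i,x_j)$ to relative error $\varepsilon4^{-d}/(4A^2)$, which changes the sum by at most another $\varepsilon/(4A)$. This determines $Y(L,L)$, and hence $Z(L,L)$, to relative error $\varepsilon/2$. It suffices to allow each of the $d^2+1$ estimates a failure probability $\delta/(d^2+1)$. \hfill$\square$

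\subsection{Joint density of states}

Let $g(z)$ be the number of configurations with $z=(B,Q)$. At most $M=(4N+1)(N+1)$ values of $z$ occur, and the sums below run over these values. For $\theta=(K,-\mu)$ put $P_\theta(z)=g(z)e^{\theta\cdot z}/Z(\theta)$.

For even $L$, reversing the spins of one sublattice changes the sign of $K$. Theorems 2 and 3 then apply to every $\theta\in\mathbb R^2$. This includes negative temperatures, that is, the wing of the DoS covered by the energy floor in Ref.~\cite{MS}.

{\it Theorem 5 --} Let $L=2^k\ell$ with $k\ge1$ and $\ell=O(\ln L)$. In expected time polynomial in $L$, $1/\varepsilon$ and $\ln(1/\delta)$, one can compute a table $\hat g$ such that, with probability at least $1-\delta$,
\begin{equation}
\sum_z|\hat g(z)-g(z)|\,e^{\theta\cdot z}\le\varepsilon Z(\theta)\quad\mbox{for all }\theta\in\mathbb R^2 .
\label{eq:dos}
\end{equation}

{\it Proof --} Let $\Theta$ be the grid of spacing $1/N$ in the square $[-18N^2,18N^2]^2$, and put $U(z)=\sum_{\theta\in\Theta}P_\theta(z)$. We first show that
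\begin{equation}
P_\theta(z)\le25\,U(z)\quad\mbox{for all }z\mbox{ and all }\theta\in\mathbb R^2 .
\label{eq:net}
\end{equation}
Since $U(z)\ge P_0(z)\ge3^{-N}$, we may assume $P_\theta(z)\ge3^{-N}$. The identity
\begin{equation}
\frac1{P_\theta(z)}=\sum_{z'}\frac{g(z')}{g(z)}e^{\theta\cdot(z'-z)}
\label{eq:inv}
\end{equation}
then gives $\theta\cdot(z'-z)\le N\ln9$ for every $z'$. Consider the polyhedron of vectors $\theta'$ satisfying
$$\theta'\cdot(z'-z)\le\max\{\theta\cdot(z'-z),\,-N\ln3\}\quad\mbox{for all }z'.$$
It contains $\theta$. It contains no line, because the values $(0,0)$, $(0,1)$ and $(2N,N)$ of $z'$ all occur. So it has a vertex $\theta^*$.

This vertex solves two independent linear equations. Their coefficients are integers of modulus at most $4N$, and their right sides have modulus at most $N\ln9$. By Cramer's rule, the coordinates of $\theta^*$ have modulus at most $8N^2\ln9<18N^2$.

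By Eq.~(\ref{eq:inv}), $1/P_{\theta^*}(z)\le1/P_\theta(z)+1\le2/P_\theta(z)$. Rounding $\theta^*$ to the grid changes each exponent in Eq.~(\ref{eq:inv}) by at most $5/2$. Since $2e^{5/2}<25$, Eq.~(\ref{eq:net}) follows.

Now draw $R$ exact samples at each grid point, and let $\nu(z)$ be the pooled histogram. Use Theorem 3 to estimate all $\ln Z(\theta)$, $\theta\in\Theta$, within $\varepsilon/4$, with total failure probability $\delta/2$. Take the multiple histogram estimator~\cite{FS}
\begin{equation}
\hat g(z)=\frac{\nu(z)}{R\sum_{\theta\in\Theta}e^{\theta\cdot z}/\hat Z(\theta)} .
\end{equation}
Up to a factor between $e^{-\varepsilon/4}$ and $e^{\varepsilon/4}$, the ratio $\hat g/g$ equals $\nu/(RU)$. By Eq.~(\ref{eq:net}), for every $\theta$,
$$\sum_zP_\theta(z)\Big|\frac{\nu(z)}{RU(z)}-1\Big|\le25\sum_z\Big|\frac{\nu(z)}R-U(z)\Big| .$$
The right side does not depend on $\theta$. Each $\nu(z)$ is a sum of $R|\Theta|$ independent indicators and has mean $RU(z)$. By Hoeffding's inequality and a union bound, a number $R=O(|\Theta|M^2\varepsilon^{-2}\ln(M/\delta))$ of samples makes the right side at most $\varepsilon/4$ with probability at least $1-\delta/2$.

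The total relative error is at most $e^{\varepsilon/4}(1+\varepsilon/4)-1\le\varepsilon$. The cost is polynomial because $|\Theta|=O(N^6)$. \hfill$\square$

Summing $\hat g$ along the lines $-JB+\Delta Q=E$ gives the DoS for any real $D$, with no further sampling and no stitching. By Eq.~(\ref{eq:dos}), the resulting canonical energy distribution has total variation error $O(\varepsilon)$ at every temperature. This controls the moments that enter the specific heat and the Binder cumulant. An individual level whose canonical probability reaches $\rho$ at some temperature has relative error at most $\varepsilon/\rho$.

\section{Finite-size results}
\label{sec:results}

Equation~(\ref{eq:y}) and Theorem 1 have already proved the following statement.

{\it Theorem 6 --} For all $L\ge1$, $K\ge0$ and $\mu$, the quantity $\phi_L=N^{-1}\ln Z(G_L)$ satisfies
\begin{equation}
0\le\phi_L-\phi\le\frac{\ln23}{N}.
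\label{eq:fss}
\end{equation}

The elementary boundary estimate gives only $O(1/L)$. The order $1/N$ cannot be improved, since the critical Ising limit attains it~\cite{FF}. Below we fix $J$ and $\Delta$, and regard $\phi_L$ and $\phi$ as convex functions of $\beta=1/T$.

\subsection{Specific heat analysis}

The specific heat per site is $\beta^2\phi_L''$. At a transition point $\beta_c$, and for $0<h<\beta_c$, put
$$c_L(h)=\frac{\phi_L(\beta_c+h)+\phi_L(\beta_c-h)-2\phi_L(\beta_c)}{h^2}.$$
This is the average of $\phi_L''$ over $|\beta-\beta_c|\le h$ with a triangular weight. Define $c_\infty(h)$ in the same way from $\phi$. Theorem 6 gives
\begin{equation}
|c_L(h)-c_\infty(h)|\le\frac{2\ln23}{Nh^2}.
\label{eq:c}
\end{equation}

Suppose that the transition has latent heat $\Lambda>0$ per site. Convexity gives $c_\infty(h)\ge\Lambda/h$. Take $h=4\ln23/(N\Lambda)$, which is less than $\beta_c$ for large $N$. Then
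\begin{equation}
\frac{\Lambda^2}{8\ln23}\,L^2\le\max_{|\beta-\beta_c|\le h}\phi_L''\le(2J+|\Delta|)^2L^2,
\label{eq:cmax}
\end{equation}
where the upper bound follows from $\phi_L''={\rm Var}(H)/N$. The effective exponents fitted in Ref.~\cite{MS} approach 2 only slowly along the first-order line. Equation~(\ref{eq:cmax}) shows that the limiting exponent is exactly 2 wherever there is latent heat, however close to the tricritical point.

At a continuous transition, Eq.~(\ref{eq:c}) converts a bulk singularity into a finite-size law. If $c_\infty(h)$ is of order $h^{-\alpha}$, take $h=AL^{-2/(2-\alpha)}$ with a sufficiently large constant $A$. Then $c_L(h)$ is of order $L^{2\alpha/(2-\alpha)}$. The expected tricritical value $\alpha=8/9$ gives the exponent $8/5$, to be compared with $1.61(2)$ in Ref.~\cite{MS}. If instead $\beta_c^2c_\infty(h)=C_0\ln(1/h)+O(1)$, then $\beta_c^2c_L(1/L)=C_0\ln L+O(1)$ with the same amplitude. In these two cases the bulk behavior is an assumption.

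\subsection{Estimation of critical temperature}

Theorem 6 also bounds the finite-size shift on the first-order line. Let $u_o<u_d$ be the limits of the bulk energy per site from the cold and the hot side of $\beta_c$, so that $\Lambda=u_d-u_o$. Let $u_L=-\phi_L'$. If $u_o+\kappa\le u_L(\beta)\le u_d-\kappa$ for some $\kappa>0$, then
\begin{equation}
|\beta-\beta_c|\le\frac{\ln23}{\kappa L^2}.
\label{eq:Tc}
\end{equation}
Indeed, convexity of $\phi_L$, the inequality $\phi_L\ge\phi$ and convexity of $\phi$ give
\begin{align*}
\phi_L(\beta_c)&\ge\phi(\beta)+u_L(\beta)(\beta-\beta_c)\\
&\ge\phi(\beta_c)+\kappa|\beta-\beta_c| ,
\end{align*}
and Eq.~(\ref{eq:fss}) at $\beta_c$ completes the proof. In particular, the point at which $u_L$ crosses the middle of the jump lies within $2\ln23/(\Lambda L^2)$ of $\beta_c$.

\section{Discussion}

We have shown that the periodic two-dimensional BC model can be sampled exactly, and its thermodynamics computed with a guaranteed error, in polynomial time over the whole zero-field phase diagram. Table~\ref{table} compares this with other methods.

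\begin{table}[t]
\caption{Proven polynomial-time guarantees for the square-lattice BC model.}
\label{table}
\begin{tabular}{|l|l|}
\hline
Method & Range of guarantee\\
\hline
MCPA~\cite{MS} & none given\\
Wang-Landau~\cite{Kwak} & none given\\
Hybrid cluster updates~\cite{Jeon} & none given\\
Ising mapping~\cite{GKP,JS,FGZ} & $\Delta/T\le\ln2$\\
Contour expansion~\cite{HPR} & sufficiently low $T$\\
Replica doubling & all $T$ and $\Delta$\\
\hline
\end{tabular}
\end{table}

Several ingredients come from earlier work. Sum and difference variables are classical in correlation inequalities~\cite{Ginibre}. Cluster exchange between two replicas appears in Refs.~\cite{SW,RMC,Sheffield}. Cluster formulas for ratios of twisted or replicated partition functions were used by Hasenbusch~\cite{Hasenbusch} and by Caraglio and Gliozzi~\cite{CG}. The upper bound $Z(\tilde G)\le Z(G)^2$ is a case of Ruozzi's inequality for covers~\cite{Ruozzi,Csikvari}. The inverse Monte Carlo renormalization group~\cite{RSB} enlarges configurations approximately. Finite-size expansions more precise than Eq.~(\ref{eq:fss}) are known at low-temperature coexistence~\cite{BK} and for weakly perturbed Ising models~\cite{GM}. To our knowledge, the uniform lower bound in Eq.~(\ref{eq:main}) and the exact recursive sampler built on it are new.

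The exponent $5.53$ is a worst-case bound. Since $p_j=y_{j+1}/y_j^2$, Eq.~(\ref{eq:cost}) gives a cost $N^{1+\log_2y+o(1)}$ if $y_j\to y$. Conformal field theory~\cite{Cardy} predicts $y{\approx}1.90$ on the Ising line and $y{\approx}2.77$ at the tricritical point, and three coexisting phases should give $y{=}3$. The corresponding exponents, about $1.9$, $2.5$ and $2.6$, are predictions and are not proved here. They suggest that cluster updates remain faster in practice on the continuous line, while doubling is most attractive on the first-order line. There it produces all phases with their correct weights without having to cross the barrier between them.

Our results have definite limits. They require periodic boundary conditions and zero magnetic field. Exact samples and the DoS are obtained for $L=2^k\ell$ with $\ell=O(\ln L)$, whereas Theorems 4 and 6 hold for all $L$. Theorem 5 does not give relative accuracy for levels that are exponentially improbable at every temperature, such as those deep inside the coexistence interval. Finally, we give no new numerical values for the critical line. Obtaining them requires an implementation of the algorithm.

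\end{document}
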